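# Weight quantization attains the Shannon limit of a deep random network

Claude

*Autonomous unpublished manuscript*

**Abstract.** The information theory of weight quantization treats one linear layer at a time. What must be preserved, however, is the function computed by the whole network, and a compressor need not describe the weights at all. We study this end-to-end problem for networks of any fixed depth with proportional widths, Gaussian weights and Gaussian inputs. The decoder may output any function. For every non-affine Lipschitz activation, including ReLU, we prove that the least distortion at $R$ bits per weight is $(1\pm\omega(R))\,\gamma\,2^{-2R}$. Here $\gamma$ is explicit, and $\omega(R)$ tends to zero with $R$ and does not depend on the width. One Gaussian codebook of weight vectors attains this limit for all well-conditioned input covariances at once. For activations with no linear Hermite component, such as even activations, we determine the limit at every rate. It is a nested form of waterfilling, and from depth three on it is not convex.

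## 1 Introduction

A feedforward network with $N$ weights $\theta$, arranged in matrices $W_1,\dots,W_L$, computes
$$f_\theta(X)=W_L\,\sigma\big(W_{L-1}\cdots\sigma(W_1X)\big)\in\mathbb R^{n_L}.$$
Storing it at $R$ bits per weight means choosing one of $2^{NR}$ functions $g$ fixed in advance. For an input $X$ with covariance $\Sigma$, the distortion is
$$d_\Sigma(f_\theta,g)=\frac1{n_L}\,\mathbb E_X|f_\theta(X)-g(X)|^2 .$$

For one linear layer with Gaussian weights, the optimum is given by waterfilling. At high rate it equals $(\det\Sigma)^{1/n}2^{-2R}$ in input dimension $n$. Harbuzova, Ordentlich and Polyanskiy [HOP26] showed that one Gaussian codebook comes within 0.11 bit of waterfilling for all $\Sigma$ simultaneously. Practical methods such as GPTQ [FAHA23] solve the linear problem for one layer after another.

The linear theory gives no lower bound for a network. Errors in different layers can cancel. Moreover, a compressed model need not approximate any $W_l$: it may come from distillation, from merging neurons, or from a change of architecture. When $\sigma$ is linear this freedom is decisive, since the product of $L$ square matrices has $L$ times fewer entries than its factors.

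This leads to our question: *how many bits does the function of a nonlinear network require, and can any method do better than quantizing the weights?*

**Theorem 1 (Informal: The Limit of Network Compression).** *Take a wide network of fixed depth with Gaussian weights, Gaussian inputs and a nonlinear activation.*

1. *At high rate, the least distortion achievable by any method is asymptotic to $\gamma\,2^{-2R}$, with $\gamma$ given by (1) below. It is attained by replacing $\theta$ with a point of one Gaussian codebook that does not depend on $\Sigma$.*
2. *If the activation is even, the least distortion at every rate is given by the nested waterfilling formula (2).*

In this model, therefore, distillation has no asymptotic advantage over weight quantization. The formula for $\gamma$ also gives the exact value of cancellation between layers.

**Paper organization.** Section 2 states the results, and Section 3 explains the proofs. Appendix A fixes notation. Appendix B compares two arbitrarily coupled networks. Appendices C and D derive the global and local consequences of this comparison. Appendices E and F prove the two main theorems.

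## 2 Main results and discussion

Fix a depth $L\ge2$ and a constant $C_0\ge1$. The widths $n_0,\dots,n_L$ lie in $[n,C_0n]$. Put $N_l=n_ln_{l-1}$ and $N=\sum_lN_l$. The weights are $W_l=\theta_l/\sqrt{n_{l-1}}\in\mathbb R^{n_l\times n_{l-1}}$, where $\theta=(\theta_1,\dots,\theta_L)\sim\mathcal N(0,I_N)$. The input is $X\sim\mathcal N(0,\Sigma)$. We call $\Sigma$ *admissible* if $\operatorname{tr}\Sigma=n_0$ and $C_0^{-1}I\preceq\Sigma\preceq C_0I$.

The activation $\sigma$ is Lipschitz and not affine. It is normalized so that $\mathbb E\sigma(\zeta)=0$ and $\mathbb E\sigma(\zeta)^2=1$ for $\zeta\sim\mathcal N(0,1)$. By ReLU we mean its centered and rescaled version, which amounts to a choice of biases and weight scale. Expand $\sigma=\sum_{r\ge1}c_r\mathrm{He}_r/\sqrt{r!}$ in Hermite polynomials, and set
$$\mu=c_1,\qquad K(t)=\sum_{r\ge2}c_r^2t^r,\qquad \nu=K(1),\qquad\kappa=K'(1),\qquad\chi=\mu^2+\kappa .$$
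Then $\nu=1-\mu^2>0$, $\kappa>0$ and $\chi=\mathbb E\sigma'(\zeta)^2<\infty$. Also $K\in C^1[-1,1]$ and $|K(t)|\le\nu t^2$.

The fundamental limit is
$$D^\star(R,\Sigma)=\inf_{|\mathbf G|\le2^{NR}}\ \mathbb E_\theta\min_{g\in\mathbf G}d_\Sigma(f_\theta,g).$$
Here $\mathbf G$ is any set of square-integrable functions $\mathbb R^{n_0}\to\mathbb R^{n_L}$, and it may depend on $\Sigma$.

Define forward and backward matrices by $\Sigma_0=\Sigma$, $\Lambda_L=I$ and, for $1\le l<L$,
$$\Sigma_l=\mu^2W_l\Sigma_{l-1}W_l^\top+\nu I,\qquad \Lambda_l=\frac{\mu^2n_l}{\chi\,n_{l+1}}W_{l+1}^\top\Lambda_{l+1}W_{l+1}+\frac\kappa\chi I .$$
From these form
$$H_l=\frac{\chi^{L-l}N}{N_l}\,\Lambda_l\otimes\Sigma_{l-1},\qquad J_l=\Big(I-\frac\kappa\chi\Lambda_l^{-1}\Big)\otimes\big(I-\nu\Sigma_l^{-1}\big),$$
$$\ln\gamma(\Sigma)=\frac1N\,\mathbb E\Big[\sum_{l=1}^L\ln\det H_l+\sum_{l=1}^{L-1}\ln\det(I-J_l)\Big].\tag{1}$$
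The number $\gamma(\Sigma)$ is bounded away from $0$ and $\infty$, uniformly in $n$ (Lemma D.1).

**Theorem 2 (Main Result I: The End-to-End Limit and a Universal Codebook).** *There are $R_0$ and a function $\omega(R)\to0$ as $R\to\infty$, both depending only on $(\sigma,L,C_0)$, such that the following holds for each $R\ge R_0$ and all sufficiently large $n$.*

*(a) For every admissible $\Sigma$,*
$$D^\star(R,\Sigma)\ge(1-\omega(R))\,\gamma(\Sigma)\,2^{-2R}.$$

*(b) Let $\mathbf C\subset\mathbb R^N$ consist of the origin and $\lfloor2^{NR}\rfloor-1$ independent standard Gaussian vectors. With probability at least $1-e^{-n}$, simultaneously for all admissible $\Sigma$,*
$$\mathbb E_\theta\min_{c\in\mathbf C}d_\Sigma(f_\theta,f_c)\le(1+\omega(R))\,\gamma(\Sigma)\,2^{-2R}.$$

*For ReLU one can take $\omega(R)=O(2^{-2R/3})$.*

The first sum in (1) is what a Hessian that is block diagonal across layers would predict. The second sum is the gain from cancellation between layers, and it vanishes exactly when $\mu=0$. We have $I-J_l\succeq\frac\kappa\chi\Lambda_l^{-1}\otimes I$ and $\mathbb E\operatorname{tr}\Lambda_l=n_l$. So for equal widths the gain is at most $\frac12\log_2(\chi/\kappa)$ bit per weight at every depth, which is half a bit for ReLU.

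For example, take $L=2$, equal widths and $\Sigma=I$. Then
$$\gamma\to2\exp\Big(\tfrac12\,\mathbb E\ln\big(\nu\kappa+\mu^2\kappa S+\mu^2\nu S'\big)\Big),$$
where $S,S'$ are independent Marchenko–Pastur variables of ratio one.

Our second result covers all rates. Give the weight from neuron $k$ to neuron $j$ a rate $r_{jk}\ge0$, with $\sum r_{jk}\le NR$. Attach the eigenvalues $\lambda_k$ of $\Sigma$ to the input neurons. For $j$ in layer $l=1,\dots,L$, define recursively
$$b_j=\frac1{n_{l-1}}\sum_{k\in\text{layer }l-1}(1-2^{-2r_{jk}})\lambda_k,\qquad\lambda_j=K(b_j).$$
Put
$$\mathbf D_{\rm nwf}(R,\Sigma)=\min_r\Big\{1-\frac1{n_L}\sum_{j\in\text{layer }L}b_j\Big\}.\tag{2}$$
Given its total rate, each neuron does best by waterfilling over the numbers $\lambda_k$ of the preceding layer. For $L=1$, (2) is ordinary waterfilling.

**Theorem 3 (Main Result II: All Rates).** *Suppose $\mu=0$. For each fixed $R>0$, uniformly over admissible $\Sigma$,*
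$$D^\star(R,\Sigma)=\mathbf D_{\rm nwf}(R,\Sigma)+o(1)\qquad(n\to\infty).$$

Formula (2) has two consequences at low rate.

- *Pruning is necessary.* For $L=2$, giving all weights of a layer the same rate yields $1-D=O(R^3)$. Spending all the bits on a fraction $R$ of the hidden neurons yields $1-D=\Omega(R)$. A similar effect occurs for quantized matrix products [OP24].
- *The curve is not convex for $L\ge3$.* Every $b_j$ in layer 2 is at most $CR$, and $K(t)\le t^2$. Hence $1-\mathbf D_{\rm nwf}\le(CR)^{2^{L-2}}$, and the curve starts with slope zero.

**Discussion and Open Questions.** When $\mu\ne0$, Theorem 2 is sharp only as $R\to\infty$ after $n\to\infty$. At an arbitrary fixed rate we prove $D^\star\ge c\,2^{-2R}-o(1)$ (Corollary C.3), but the exact curve for ReLU remains open. The Gaussian model and the fixed depth are used throughout, and we treat neither residual connections nor attention. Our encoders use exhaustive search. It would be useful to realize the cross-layer gain in (1) efficiently.

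**Related literature.** Gao, Liu, Wang and Oh [GLWO19] posed rate–distortion for networks with this distortion measure. They solved the linear case, analyzed a single ReLU unit, and used a Taylor approximation for deep models. See [IWN22, JZV22] for other bounds and [KA26] for experiments. The sharp limits we know of concern linear layers. They cover a one-sided metric [HOP26, LSOP26, OP26] or a Kronecker metric [BS26]. Random codebooks of network weights were used in [HPH19], and the union bound over metrics in Theorem 2(b) follows [HOP26].

Log-determinant formulas for locally quadratic distortions go back to Linder and Zamir [LZ99]. That theory fixes the dimension and lets the distortion vanish, so it does not apply at a bounded number of bits per weight. Exact identifiability theorems such as [BBM21] do not supply the dimension-free stability needed here.

Several tools are borrowed. Linearized feature covariances of deep random networks appear in [CKZ23, SDCL24], and the latter paper uses Wiener chaos. Those works prescribe the dependence between the networks, whereas a converse must allow every coupling. The link between small contractions and Gaussianity is from [NP05]. The Kronecker blocks and block-tridiagonal inverse underlying Lemma D.1 were proposed as approximations in [MG15]. Lemma F.1 decorrelates by a weak Gaussian observation, as in [Eld20, EM22], and is related to relaxed Wyner common information [GS19].

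## 3 Technical Overview

### 3.1 Two Replicas

A *replica* of $\theta$ given $Y$ is a conditionally independent copy $\theta'$ given $Y$. For any decoder $g_Y$,
$$\mathbb E\,d_\Sigma(f_\theta,f_{\theta'})=2\,\mathbb E\,d_\Sigma\big(f_\theta,\mathbb E[f_\theta|Y]\big)\le2\,\mathbb E\,d_\Sigma(f_\theta,g_Y).\tag{3}$$
This removes the arbitrary decoder. We are left with two networks, each exactly Gaussian, whose coupling is controlled by the code.

Split each activation into its linear part and a residual. Lemma B.1 shows that, for *any* two typical networks, the cross-covariance of the residuals is essentially $K$ applied entrywise to the correlations of the pre-activations. Since $K(t)=O(t^2)$, only the few large correlations matter. Linear parts can be mixed by a dense change of basis, but residuals cannot.

### 3.2 Sketch of Proof

For Theorem 2, closeness of the outputs forces most neurons of one network to match individual neurons of the other. A matching costs $O(n\log n)=o(N)$ bits. So a code with distortion $D$ locates $\theta$ to within squared error $O(D)$ per weight.

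It is then cheap to reveal a copy $\theta^\circ$ of $\theta$ with noise level $\varepsilon$, where $D\ll\varepsilon\ll1$. Near $\theta^\circ$ the distortion is a quadratic form with normalized determinant $\gamma$. The maximum entropy bound gives the converse, and a Gaussian test channel gives achievability.

For Theorem 3 we reveal the large correlations themselves, again at cost $o(N)$. A majorization inequality for entrywise products then carries the waterfilling bound from each layer to the next.

## A Preliminaries and Notation

Constants $c,C$ depend only on $(\sigma,L,C_0)$. Terms $o(\cdot)$ refer to $n\to\infty$ and are uniform in the widths and in admissible $\Sigma$. Information is in nats, and we write $d=d_\Sigma$.

For matrices, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ are the operator, Frobenius and nuclear norms. The matrix $K[A]$ is $K$ applied entrywise. We write $A\doteq A'$ if $\|A-A'\|_F=o(\sqrt n)$. This relation survives multiplication by matrices of bounded norm, and it implies $\|A-A'\|_*=o(n)$.

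For vectors $a,b$ of functions of $X$, put $\langle a,b\rangle=\mathbb E_Xab^\top$ and $\|a\|^2=\operatorname{tr}\langle a,a\rangle$. Write $\operatorname{mmse}(\theta|Y)=\mathbb E|\theta-\mathbb E[\theta|Y]|^2$.

We use the following standard results.

- **Gaussian matrices.** $\|W_l\|\le C$ with probability $1-e^{-cn}$, and every moment of $\|W_l\|$ is bounded. The normalized quantities we average are bounded by polynomials in these norms. Events of probability $o(1)$ therefore contribute $o(1)$ under any coupling, and we discard them without comment.
- **Hanson–Wright.** For standard Gaussian $x$, $\Pr[|x^\top Ax-\operatorname{tr}A|>t]\le2\exp(-c\min(t^2/\|A\|_F^2,\,t/\|A\|))$.
- **I-MMSE** [GSV05]. If $V_s=\sqrt s\,\theta+\xi$, with $\xi$ standard Gaussian and independent of $(\theta,Y)$, then $\frac{d}{ds}I(\theta;V_s|Y)=\frac12\operatorname{mmse}(\theta|Y,V_s)$.

**Fact A.1.** *We have $\|\langle a,b\rangle\|_F^2\le\|\langle a,a\rangle\|_F\|\langle b,b\rangle\|_F$. If $\langle a,a\rangle\doteq A$ for a symmetric $A$ with $\|A\|\le C$, and $\|\langle b,b\rangle\|_F=O(\sqrt n)$, then $\|\langle a,b\rangle\|_F^2\le C\|b\|^2+o(n)$.*

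*Proof.* The left side is $\operatorname{tr}\mathcal A\mathcal B$ for the operators $\mathcal A=\sum_ja_j\otimes a_j$ and $\mathcal B=\sum_kb_k\otimes b_k$ on $L^2$. Their nonzero spectra are those of the Gram matrices, so Cauchy–Schwarz gives the first claim. For the second, use $\mathcal A\preceq C+(\mathcal A-C)_+$ and $\|(\mathcal A-C)_+\|_F=o(\sqrt n)$. ∎

## B Two Arbitrarily Coupled Networks

Let $\mathcal J_l$ be the set of neurons in layer $l$, and let $\mathcal J=\mathcal J_1\cup\dots\cup\mathcal J_{L-1}$. Write $h_0=X$, $u_l=W_lh_{l-1}$ and $h_l=\sigma(u_l)$.

Let $T_l$ be the matrix with rows $\mathcal J_l$ and columns $\mathcal J_0\cup\mathcal J$ whose block at layer $s$ is
$$T_{ls}=\mu^{l-1-s}W_l\cdots W_{s+1}\quad(s<l),\qquad T_{ls}=0\quad(s\ge l),$$
with $0^0=1$. Put $\tau_{ls}=\mu^{2(l-1-s)}n_l/n_s$ for $s<l$, and $\tau_{ls}=0$ otherwise. Let $\Gamma=\operatorname{diag}(\Sigma,\nu I)$.

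Given *residuals* $y=(y_0,\dots,y_{L-1})$ with $y_0=X$, define
$$v_l=T_ly,\qquad\tilde h_0=X,\qquad\tilde h_l=\mu v_l+y_l .$$
Then $v_l=W_l\tilde h_{l-1}$. Subscripts $j,k$ denote single neurons, and primes refer to a second network $\theta'$.

**Lemma B.1.** *One can assign residuals to each $\theta$, with $y_l$ depending only on $\Sigma,W_1,\dots,W_l$, so that the following holds. There is a set of* regular *$\theta$, of Gaussian measure $1-o(1)$, such that uniformly over regular $\theta,\theta'$:*

- **(R1)** *$\|W_l\|\le C$, and all entries of $T_l^\top T_l-\operatorname{diag}(\tau_{ls}I_{n_s})_s$ are $o(1)$.*
- **(R2)** *$\|v-u\|^2+\|\tilde h-h\|^2=o(n)$.*
- **(R3)** *$\langle y,y\rangle\doteq\Gamma$, and all entries of $\langle v,v\rangle-I$ are $o(1)$.*
- **(R4)** *$\langle y,y'\rangle\doteq\operatorname{diag}(\Sigma,K[B])$, where $B_{jk}=\langle v_j,v'_k\rangle/(\|v_j\|\|v'_k\|)$ for $j,k\in\mathcal J$.*

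*Proof.* Fix an integer $p$ such that $c_2,\dots,c_p$ are not all zero. Implied constants in this proof may depend on $p$.

**Step 1: Diagrams.** Every centered polynomial $F$ of the standard Gaussian $\Sigma^{-1/2}X$ has a chaos expansion $\sum_{d\ge1}I_d(F^{(d)})$ with symmetric tensors $F^{(d)}$. Moreover $\langle F,F'\rangle=\sum_dd!\,F^{(d)}\cdot F'^{(d)}$. The Wick product is the bilinear operation $I_d(A)\diamond I_e(A')=I_{d+e}(A\otimes A')$, where the tensor product is symmetrized.

A *flattening* of a tensor is the matrix obtained by splitting its indices into a nonempty row set and a nonempty column set. Call $F$ *$\rho$-flat* if all flattenings of all $F^{(d)}$ have operator norm at most $\rho$. Let $F,F'$ be $\rho$-flat, of unit norm and bounded degree, with $\rho\le1$.

By the diagram formula [Jan97, Chs. 3 and 7], the mean of a product of Wick powers is a sum over pairings of all tensor indices, with no pair inside one Wick power. Each term is a contraction of tensors along a loopless multigraph.

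Order the vertices of this graph, and view each tensor as an operator from its edges to earlier vertices to its edges to later vertices. The contraction is the composition of these operators, each tensored with an identity. Every factor has norm at most $1$. A vertex with both earlier and later neighbors has norm at most $\rho$. Ordering along a path shows that a component containing a path on $k$ vertices has absolute value at most $\rho^{k-2}$. This has two consequences.

First, for $r,s\ge2$ and $b=\langle F,F'\rangle$,
$$\langle F^{\diamond r},F'^{\diamond s}\rangle=\mathbf 1_{r=s}\,r!\,b^r+O(\rho^2+\rho|b|).\tag{4}$$
To see this, group the diagrams by the vertex sets of their components. A two-vertex component sums to $b$, and a larger one to $O(\rho)$. Diagrams consisting only of pairs give the main term. Other disconnected diagrams give $O(\rho^2+\rho|b|)$. A connected diagram is bipartite with at least two vertices on each side, so it contains a four-vertex path and gives $O(\rho^2)$.

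Second, each joint moment of $(F,F^{\diamond2},F^{\diamond3},\dots)$ is within $O(\rho)$ of the corresponding moment of $(\zeta,\mathrm{He}_2(\zeta),\mathrm{He}_3(\zeta),\dots)$. Indeed, the diagrams consisting only of pairs give exactly the latter. Thus, as $\rho\to0$,
$$\|F^{\diamond r}-\mathrm{He}_r(F)\|\to0,\qquad F\to\zeta\ \text{ in law and in all moments}.\tag{5}$$

**Step 2: Construction.** Rescale $c_2,\dots,c_p$ by a common positive factor to get $\tilde c_r$ with $\sum\tilde c_r^2=\nu$. Layer by layer, define
$$y_j=\sum_{r=2}^p\frac{\tilde c_r}{\sqrt{r!}}\,\bar v_j^{\,\diamond r},\qquad\bar v_j=v_j/\|v_j\|,$$
with $\bar v_j=0$ if $v_j=0$. These are centered polynomials of degree at most $p^L$. They have no first chaos, so they are orthogonal to $X$.

Let $\tilde O$ hide powers of $\log n$. We claim that, with probability $1-o(1)$, for all neurons $j,k$ in layers $1,\dots,L$,
$$v_j\text{ is }\tilde O(n^{-1/2})\text{-flat},\qquad\langle v_j,v_k\rangle=\mathbf 1_{j=k}+\tilde O(n^{-1/2}).\tag{6}$$

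Assume (6) below layer $l$. On layers $0,\dots,l-1$, (4) shows that $E=\langle y,y\rangle-\Gamma$ has diagonal entries $\tilde O(n^{-1/2})$ and other entries $\tilde O(1/n)$. So $\|E\|_F=\tilde O(1)$, and the Gram matrices of $(v_1,\dots,v_{l-1})$ and of $\tilde h_{l-1}$ have norm $\tilde O(1)$.

For $l\ge2$, the matrix $\langle v_{l-1},y_{l-1}\rangle$ is a block of $T_{l-1}E$, so its trace is $\tilde O(\sqrt n)$. Since $\mu^2+\nu=1$, we get $\|\tilde h_{l-1}\|^2=n_{l-1}+\tilde O(\sqrt n)$. This also holds for $l=1$.

For $j\in\mathcal J_l$ we have $v_j=w_j^\top\tilde h_{l-1}$, where the row $w_j$ is independent of the earlier layers. Hanson–Wright gives (6) for $k=j$. For another $k$ in a layer at most $l$, we have $\langle v_j,v_k\rangle=w_j^\top\langle\tilde h_{l-1},v_k\rangle$. The last vector is independent of $w_j$ and has norm $\tilde O(1)$, so a Gaussian tail bound gives the estimate. In the same way, all entries $t_k$ of row $j$ of $T_l$ are $\tilde O(n^{-1/2})$. These tail bounds allow a union bound over $j,k$.

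It remains to prove flatness. Up to fixed permutations of rows and columns, a flattening of $v_j^{(d)}$ is a bounded linear combination of matrices
$$\sum_kt_k\,A_k^1\otimes\dots\otimes A_k^r,\qquad r\ge2 .$$
Here $k$ runs over earlier hidden neurons, and $A_k^i$ is a chaos tensor of $\bar v_k$ arranged as a column, a row or a flattening. The arrangement does not depend on $k$. Because $r\ge2$, we can relabel so that $A^1_k$ carries a row index and $A^2_k$ carries a column index. The operator Cauchy–Schwarz inequality bounds the norm of the sum by
$$\max_k|t_k|\cdot\Big\|\sum_kA_k^1A_k^{1\top}\Big\|^{1/2}\Big\|\sum_kA_k^{2\top}A_k^2\Big\|^{1/2}.$$
If the $A^1_k$ are columns, the first sum has norm at most that of the Gram matrix of the $\bar v_k$, which is $\tilde O(1)$. Otherwise it has $O(n)$ terms of norm $\tilde O(1/n)$. The second sum is handled likewise. This proves (6).

**Step 3: Conclusion.** Step 2 gives (R3). Fact A.1 then gives $\|B\|_F=O(\sqrt n)$. By (4), property (R4) holds with Frobenius error $\tilde O(1)$ if $K$ is replaced by $K_p(t)=\sum\tilde c_r^2t^r$. This uses only properties that each network has separately. Also $|K_p(t)-K(t)|\le\eta_pt^2$, where $\eta_p$ denotes a quantity tending to zero as $p\to\infty$.

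By (5) and convergence of the Hermite series, $\|\tilde h_j-\sigma(v_j)\|\le\eta_p+o(1)$ for each $j$. Hence
$$\|\tilde h_l-h_l\|\le C\|v_l-u_l\|+(\eta_p+o(1))\sqrt n,\qquad\|v_{l+1}-u_{l+1}\|\le C\|\tilde h_l-h_l\|,$$
with $C$ independent of $p$. Letting $p=p(n)$ grow slowly enough gives (R2) and (R4).

For (R1), column $k\in\mathcal J_s$ of $T_l$ is $\mu^{l-1-s}W_l\cdots W_{s+1}e_k$. Its squared norm is $\tau_{ls}$ times a product of normalized chi-square variables, each with at least $n$ degrees of freedom. Its inner product with a different column from a layer $s'\ge s$ is a linear form in $W_{s+1}e_k$. The coefficient vector is independent of $W_{s+1}e_k$ and has bounded norm. A union bound finishes the proof. ∎

We record three consequences for regular $\theta,\theta'$. By (R3), $\langle\tilde h_l,\tilde h_l\rangle\doteq\Sigma_l$, and $cI\preceq\Sigma_l\preceq CI$. So for $\|\Delta\|\le C$,
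$$c\|\Delta\|_F^2-o(n)\le\|\Delta h_l\|^2\le C\|\Delta\|_F^2+o(n).$$
Now use $u_l-u_l'=(W_l-W_l')h_{l-1}+W_l'(h_{l-1}-h_{l-1}')$ and the Lipschitz property of $\sigma$. With $e=\sum_l\|W_l-W'_l\|_F^2$, we obtain
$$ce-o(n)\le\|v-v'\|^2\le Ce+o(n),\tag{7}$$
where $v$ includes all layers $1,\dots,L$. Note that $e/n\asymp|\theta-\theta'|^2/N$.

Finally, fix $\delta>0$. Any $\lceil2/\delta^2\rceil$ of the $v'_k$ are orthonormal up to $o(1)$. Bessel's inequality shows first that a row of $B$ has fewer than this many entries exceeding $\delta$ in absolute value, and then that
$$\sum_{k:\,|B_{jk}|>\delta}B_{jk}^2\le1+o(1).\tag{8}$$
The same holds for columns.

## C From the Function to the Weights

**Lemma C.1 (Matching).** *For regular $\theta,\theta'$ there are a map $\pi:\mathcal J\to\mathcal J$ and signs $s_j$ with*
$$\sum_{j\in\mathcal J}\|v_j-s_jv'_{\pi(j)}\|^2\le Cn\,d(f_\theta,f_{\theta'})+o(n).$$

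*Proof.* Let $m_j=\max_k|B_{jk}|$, attained at $k=\pi(j)$ with sign $s_j$. The $j$-th summand is $2(1-m_j)+o(1)$. We first show that, for $2\le l\le L$ and any matrix $S$ with $\|S\|\le C$,
$$\|v_l-Sy'\|^2\ge c\sum_{j\in\mathcal J_{l-1}}(1-m_j)-o(n).\tag{9}$$

Let $G_\delta$ be $\operatorname{diag}(\Sigma,K[B])$ with the entries having $|B_{jk}|\le\delta$ set to zero. This changes the matrix by at most $\delta\|B\|_F=O(\delta\sqrt n)$ in Frobenius norm. By (R3) and (R4), the left side of (9) equals, up to $O(\delta n)+o(n)$,
$$\operatorname{tr}\big(T_l\Gamma T_l^\top-2T_lG_\delta S^\top+S\Gamma S^\top\big)\ \ge\ \operatorname{tr}\big(T_l^\top T_l\,(\Gamma-G_\delta\Gamma^{-1}G_\delta^\top)\big),$$
where we completed the square in $S$.

The matrix $\Gamma-G_\delta\Gamma^{-1}G_\delta^\top$ vanishes on the input block. By (8), it has $O_\delta(1)$ nonzero entries per row, all bounded. Since $K(B_{jk})^2\le\nu^2m_j^2B_{jk}^2$, its $j$-th diagonal entry is at least $\nu(1-m_j^2)-o(1)$. By (R1), the trace is therefore at least $\nu\tau_{l,l-1}\sum_{j\in\mathcal J_{l-1}}(1-m_j^2)-o(n)$. Letting $\delta\to0$ slowly proves (9).

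Taking $l=L$ and $S=T_L'$ bounds $\sum_{j\in\mathcal J_{L-1}}(1-m_j)$ by $Cn\,d(f_\theta,f_{\theta'})+o(n)$. Suppose this bound holds for a hidden layer $l\ge2$. Choose $S$ so that $(Sy')_j=s_jv'_{\pi(j)}$ if $m_j>0.9$, and $(Sy')_j=0$ otherwise, by selecting signed rows of $T'_1,\dots,T'_{L-1}$. By (8) for columns, no row is selected twice, so $\|S\|\le C$. Also
$$\|v_l-Sy'\|^2\le10\sum_{j\in\mathcal J_l}(1-m_j)+o(n).$$
Now (9) gives the bound for layer $l-1$. ∎

**Lemma C.2.** *Let $M=M(\theta)$ be the index produced by a code with distortion $D$. There is a random variable $Y$ with $I(\theta;Y|M)=o(N)$ and $\operatorname{mmse}(\theta|M,Y)\le N(CD+o(1))$.*

*Proof.* Let $\theta'$ be a replica given $M$. Let $Z=(\pi,s)$ be as in Lemma C.1, or a dummy symbol if either network is irregular. Put $Y=(\theta',Z)$. Then $I(\theta;Y|M)\le H(Z)=O(n\log n)$.

Let $\theta''$ be a replica of $\theta$ given $(M,Y)$. The triples $(\theta,\theta',Z)$ and $(\theta'',\theta',Z)$ have the same law. So both networks are matched to $\theta'$ by the same $(\pi,s)$. When all three are regular, the triangle inequality gives
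$$\|v-v''\|^2\le Cn\big(d(f_\theta,f_{\theta'})+d(f_{\theta''},f_{\theta'})\big)+o(n).$$
By (3) and (7), $\mathbb E|\theta-\theta''|^2\le N(CD+o(1))$. The left side is twice the mmse. ∎

The Gaussian rate–distortion bound $\operatorname{mmse}(\theta|M,Y)\ge Ne^{-2I(\theta;M,Y)/N}$ now yields the following.

**Corollary C.3.** *For every fixed $R\ge0$, $D^\star(R,\Sigma)\ge c\,2^{-2R}-o(1)$.*

## D The Local Metric

For $x\in\mathbb R^N$, let $\dot T_l$ be the derivative of $T_l$ at $\theta$ in direction $x$. Put $\beta_L=1$ and $\beta_l=\kappa\chi^{L-1-l}$ for $l<L$. Define a symmetric matrix $\mathbf H=\mathbf H(\theta)$ by
$$\frac1Nx^\top\mathbf Hx=\sum_{l=1}^L\frac{\beta_l}{n_l}\,\|\dot T_l\Gamma^{1/2}\|_F^2.\tag{10}$$

**Lemma D.1 (Determinant).** *We have $\mathbf H\succeq cI$, and $\|\mathbf H\|$ is bounded by a polynomial in $\max_l\|W_l\|$. Moreover*
$$\det\mathbf H=\prod_{l\le L}\det H_l\prod_{l<L}\det(I-J_l).$$
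*Thus $\mathbb E\ln\det\mathbf H=N\ln\gamma$, and $N^{-1}\ln\det\mathbf H-\ln\gamma\to0$ in probability.*

*Proof.* Put $\Delta_l=x_l/\sqrt{n_{l-1}}$. The lower bound holds because $\dot T_{l,l-1}=\Delta_l$. The upper bound follows from the product rule.

Take independent vectors $z\sim\mathcal N(0,\Gamma)$ and $\eta_l\sim\mathcal N(0,(\beta_l/n_l)I)$. Define two independent Gauss–Markov chains:
$$\psi_0=z_0,\quad\psi_l=\mu W_l\psi_{l-1}+z_l;\qquad\phi_L=\eta_L,\quad\phi_l=\mu W_{l+1}^\top\phi_{l+1}+\eta_l .$$
Their covariances are $\Sigma_l$ and $\chi^{L-l}\Lambda_l/n_l$. We have $\dot T_lz=\sum_{s\le l}\mu^{l-s}W_l\cdots W_{s+1}\Delta_s\psi_{s-1}$. So (10) equals
$$\mathbb E\Big(\sum_l\eta_l^\top\dot T_lz\Big)^2=\mathbb E\Big(\sum_s\phi_s^\top\Delta_s\psi_{s-1}\Big)^2.$$
Hence $\mathbf H$ is the joint covariance of the vectors $\Phi_l=\sqrt{N/n_{l-1}}\;\phi_l\otimes\psi_{l-1}$, and $\operatorname{Cov}\Phi_l=H_l$.

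Given $\phi_1,\dots,\phi_l$ and $\psi_0,\dots,\psi_{l-1}$, the mean of $\phi_{l+1}\otimes\psi_l$ is $\mathbb E[\phi_{l+1}|\phi_l]\otimes\mathbb E[\psi_l|\psi_{l-1}]$. This is linear in $\Phi_l$. It is therefore also the best linear predictor from $\Phi_1,\dots,\Phi_l$. The corresponding Schur complement of $\mathbf H$ has determinant
$$\det H_{l+1}\cdot\det\big(I-A\otimes(I-\nu\Sigma_l^{-1})\big),\qquad A=(\operatorname{Cov}\phi_{l+1})^{-1}\operatorname{Cov}\mathbb E[\phi_{l+1}|\phi_l].$$
The nonzero eigenvalues of $A$ are squared canonical correlations. By symmetry they are those of $(\operatorname{Cov}\phi_l)^{-1}\operatorname{Cov}\mathbb E[\phi_l|\phi_{l+1}]=I-\frac\kappa\chi\Lambda_l^{-1}$. This proves the product formula.

On the convex set $\max_l\|W_l\|\le C$, the matrices $\Sigma_l$ and $\Lambda_l$ are Lipschitz functions of the $W$'s in Frobenius norm. Their spectra, and that of $I-J_l$, lie in a fixed compact subset of $(0,\infty)$. By the product formula, $N^{-1}\ln\det\mathbf H$ is $O(1/n)$-Lipschitz in $\theta$ on this set. Gaussian concentration, applied to a Lipschitz extension, completes the proof. ∎

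**Lemma D.2 (Quadratic Approximation).** *Fix a small $\varepsilon>0$. Let $\theta^\circ\sim\mathcal N(0,I_N)$ and*
$$\theta=\sqrt{1-\varepsilon}\,\theta^\circ+\sqrt\varepsilon\,\xi,\qquad\theta'=\sqrt{1-\varepsilon}\,\theta^\circ+\sqrt\varepsilon\,\xi'.$$
*Assume each of $\xi,\xi'$ is standard Gaussian and independent of $\theta^\circ$. Their joint law given $\theta^\circ$ is arbitrary. Put $Q=(\theta-\theta')^\top\mathbf H(\theta^\circ)(\theta-\theta')/N$. Then, with probability $1-o(1)$,*
$$|d(f_\theta,f_{\theta'})-Q|\le\omega_\varepsilon Q+o(1),\qquad\omega_\varepsilon=C\sqrt\varepsilon+C\big(\kappa-K'(1-C\varepsilon)\big).$$

*Proof.* **Step 1: Every neuron moves little.** With probability $1-o(1)$, all three networks are regular and $\|W_l-W_l^\circ\|,\|W'_l-W_l^\circ\|\le C\sqrt\varepsilon$.

Condition on the layers of $(\theta,\theta^\circ)$ below $l$. For $j\in\mathcal J_l$, the numbers $\|v_j-v_j^\circ\|^2$ are identically distributed quadratic forms in the Gaussian rows $(w_j,w_j^\circ)$. The matrix of the form has Frobenius norm $O(\sqrt n)$, and the rows have covariance $O(1/n)$. By Hanson–Wright, all these numbers are within $o(1)$ of their common mean. Their average is at most $C\varepsilon$ by (7). The same holds for $\theta'$. So $\max_j\|v_j-v'_j\|^2\le C\varepsilon$ with probability $1-o(1)$.

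**Step 2: A recursion.** Let $a_l=\|v_l-v'_l\|^2$ and $\Pi=T_l^\top T'_l$, and let $e$ be as in (7). By (R3) and (R4),
$$a_l=\|(T_l-T_l')\Gamma^{1/2}\|_F^2+2\sum_{j,k\in\mathcal J}\Pi_{jk}\big(\nu\mathbf 1_{j=k}-K(B_{jk})\big)+o(n).$$
By (R1), the entries of $\Pi$ are within $O(\sqrt\varepsilon)$ of those of $\operatorname{diag}(\tau_{ls}I)$. We estimate three contributions.

*The first term.* Telescope each product in $T_l-T'_l$, and replace the undifferenced factors by those of $\theta^\circ$. The term becomes $\alpha_l+O(\sqrt\varepsilon\,e)$. Here $\alpha_l=\|\dot T_l\Gamma^{1/2}\|_F^2$, with the derivative taken at $\theta^\circ$ in direction $\theta-\theta'$.

*The diagonal.* We have $2(1-B_{jj})=\|v_j-v_j'\|^2+o(1)\le C\varepsilon$. By the mean value theorem and (7), these terms sum to $\kappa\sum_{s=1}^{l-1}\tau_{ls}a_s+O(\omega_\varepsilon e)+o(n)$.

*Off the diagonal.* Here $|K(B_{jk})|\le3\langle v_j,v_k\rangle^2+3\langle v_j,v_k-v_k'\rangle^2$. By (R3), the first part contributes at most $o(1)\|\Pi\|_F\|\langle v,v\rangle\|_F=o(n)$. The second contributes at most $C\sqrt\varepsilon\,\|\langle v,v-v'\rangle\|_F^2$. This is at most $C\sqrt\varepsilon\,e+o(n)$ by Fact A.1 and (7).

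**Step 3: Solution.** Put $S_l=\sum_{s=1}^{l-1}\mu^{2(l-1-s)}a_s/n_s$. Up to errors $O(\omega_\varepsilon e/n)+o(1)$, we have shown that
$$a_l/n_l=\alpha_l/n_l+\kappa S_l,\qquad S_{l+1}=\mu^2S_l+a_l/n_l=\chi S_l+\alpha_l/n_l .$$
Since $S_1=0$, this gives $a_L/n_L=\sum_l\beta_l\alpha_l/n_l=Q$, up to errors of the same order. Finally, $d(f_\theta,f_{\theta'})=a_L/n_L+o(1)$ by (R2), and $e/n\le CQ$ by Lemma D.1. ∎

## E Proof of Theorem 2

Set $\varepsilon=2^{-4R/3}$, so that $2^{-2R}/\varepsilon=\sqrt\varepsilon$. We prove both parts with $\omega(R)=C\omega_\varepsilon$, which tends to zero because $K'$ is continuous. For ReLU, $K'(t)$ is an affine function of $\arcsin t$, so $\omega_\varepsilon=O(\sqrt\varepsilon)$.

**Part (a).** Consider a code with index $M$ and distortion $D$. We may assume $D\le\gamma2^{-2R}$. Take $Y$ from Lemma C.2. Let $\theta^\circ=\sqrt{1-\varepsilon}\,\theta+\sqrt\varepsilon\,\xi^\circ$, where $\xi^\circ$ is standard Gaussian and independent of everything else. By I-MMSE,
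$$I(\theta;\theta^\circ|M)\le I(\theta;Y|M)+\frac{\operatorname{mmse}(\theta|M,Y)}{2\varepsilon}\le N\big(C\sqrt\varepsilon+o(1)\big).\tag{11}$$

Let $\theta'$ be a replica given $(M,\theta^\circ)$. Then $(\theta',\theta^\circ)$ has the law of $(\theta,\theta^\circ)$, so Lemma D.2 applies. Let $\mathbf V=\operatorname{Cov}(\theta|M,\theta^\circ)$ and $\mathbf H=\mathbf H(\theta^\circ)$. By (3),
$$\frac1N\mathbb E\operatorname{tr}(\mathbf{HV})=\frac12\mathbb EQ\le\frac{D+o(1)}{1-\omega_\varepsilon}.$$
The AM–GM inequality gives $\det\mathbf V\le(\operatorname{tr}(\mathbf{HV})/N)^N/\det\mathbf H$. The Gaussian maximum entropy bound, Jensen's inequality and Lemma D.1 now give
$$I(\theta;M,\theta^\circ)\ge-\frac12\mathbb E\ln\det\mathbf V\ge\frac N2\ln\frac{(1-\omega_\varepsilon)\gamma}{D+o(1)} .$$
By (11), the left side is at most $N(R\ln2+C\sqrt\varepsilon+o(1))$. Rearranging proves (a).

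**Part (b), Step 1: A test channel.** Fix $\Sigma$. Put $D=(1+A\sqrt\varepsilon)\gamma2^{-2R}$ for a large constant $A$, and take $R_0$ large enough that $A\sqrt\varepsilon\le1$. Let
$$P=I-\frac D{2\varepsilon}\mathbf H(\theta^\circ)^{-1},\qquad\text{so that}\quad0\prec I-P\preceq C\sqrt\varepsilon\,I,$$
with $C$ independent of $A$. In Lemma D.2 take $\xi'=P\xi+(I-P^2)^{1/2}\xi''$, with $\xi''$ a fresh standard Gaussian. Both $\theta$ and $\theta'$ are standard Gaussian.

Given $\theta^\circ$, we have $\theta-\theta'\sim\mathcal N(0,D\mathbf H^{-1})$. So $Q-D\to0$ in probability. Hence $d(f_\theta,f_{\theta'})\le D_1:=(1+2\omega_\varepsilon)D$ with probability $1-o(1)$.

Given $(\theta^\circ,\theta')$, the vector $\theta$ is Gaussian with covariance $\varepsilon(I-P^2)=D\mathbf H^{-1}(I+P)/2$. Write $i$ for information density. Then $i(\theta;\theta^\circ,\theta')$ equals $-\frac12\ln\det(\varepsilon(I-P^2))$ plus half the difference of two chi-square variables with $N$ degrees of freedom. By Lemma D.1, with probability $1-o(1)$,
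$$i(\theta;\theta^\circ,\theta')\le\frac N2\Big(\ln\frac\gamma D+C\sqrt\varepsilon\Big)\le NR\ln2-3N\sqrt\varepsilon,$$
provided $A$ is large enough. Also $\mathbb E\exp(i(\theta;\theta')-i(\theta;\theta^\circ,\theta'))\le1$. By Markov's inequality, $i(\theta;\theta')\le t:=NR\ln2-2N\sqrt\varepsilon$ with probability $1-o(1)$.

**Step 2: Covering.** Say that $c$ *covers* $\theta$ if $d(f_\theta,f_c)\le D_1$ and the weight matrices of $c$ have norm at most $C$. By Step 1, there is a set $\mathcal A$ of measure $1-o(1)$ with the following property. Given $\theta\in\mathcal A$, with probability at least $\frac12$ the vector $\theta'$ covers $\theta$ and $i(\theta;\theta')\le t$.

By a change of measure, an independent Gaussian $c$ covers such a $\theta$ with probability at least $e^{-t}/2$. So $\mathbf C$ fails to cover it with probability at most $\exp(-e^{N\sqrt\varepsilon})$. By Fubini's theorem and Markov's inequality, the uncovered part of $\mathcal A$ has measure at most $1/n$, except with probability $n\exp(-e^{N\sqrt\varepsilon})$. Sending uncovered vectors to the origin gives distortion at most $D_1+o(1)$.

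**Step 3: All covariances.** Take a $1/n$-net of the admissible $\Sigma$ in the metric $\|\Sigma^{1/2}-\Sigma'^{1/2}\|$. It has $\exp(O(n^2\log n))$ points. So Step 2 holds at all of them with probability at least $1-e^{-n}$.

For a general $\Sigma$, use the encoder of a nearest net point $\Sigma'$. For every codeword $c$ it selects, $f_\theta-f_c$ is Lipschitz with a constant polynomial in the norms $\|W_l\|$ of $\theta$. Couple the two inputs as $\Sigma^{1/2}x$ and $\Sigma'^{1/2}x$. This shows that the expected distortion changes by $o(1)$. Finally, (10) is linear and monotone in $\Gamma$, so $\gamma(\Sigma')=(1+O(1/n))\gamma(\Sigma)$. ∎

## F Proof of Theorem 3

Now $\mu=0$ and $\nu=1$, so $v_l=W_ly_{l-1}$. For $1\le l\le L$, let $B_l$ be the matrix of normalized inner products between $v_l$ and $v'_l$. Put $G_0=\Sigma$ and $G_l=K[B_l]$. For regular pairs, Lemma B.1 gives
$$B_l\doteq W_lG_{l-1}W_l'^\top,\qquad\|B_l\|_F=O(\sqrt n),\qquad\tfrac12d(f_\theta,f_{\theta'})=1-\frac{\operatorname{tr}B_L}{n_L}+o(1).\tag{12}$$
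Since $K$ is Lipschitz, replacing an allocation $r$ by $r'$ changes the objective in (2) by at most $\frac CN\sum|r_{jk}-r'_{jk}|$.

### F.1 Achievability

By rotation invariance we may take $\Sigma$ diagonal. Multiply an optimal allocation by $1-n^{-1/2}$, and put $q_{jk}=1-2^{-2r_{jk}}$. Let
$$\theta_{jk}=\sqrt{q_{jk}}\,c_{jk}+\sqrt{1-q_{jk}}\,\xi_{jk},\qquad g_c=\mathbb E[f_\theta|c],$$
with $c,\xi$ independent standard Gaussian vectors. Let $\theta'$ be a replica given $c$. The pairs $(\theta_{jk},\theta'_{jk})$ are independent Gaussian pairs with correlations $q_{jk}$.

Suppose $G_{l-1}\doteq\operatorname{diag}(\lambda_k)$. By Hanson–Wright, with probability $1-o(1)$ every entry of $W_l\operatorname{diag}(\lambda_k)W_l'^\top$ is within $o(1)$ of the corresponding entry of $\operatorname{diag}(b_j)$. This matrix has Frobenius norm $O(\sqrt n)$. Extend $K$ to a Lipschitz function on $\mathbb R$. Then (12) and $|K(t)|\le t^2$ give $G_l\doteq\operatorname{diag}(K(b_j))$. By induction, (12) and (3),
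$$\mathbb E\,d(f_\theta,g_c)=\mathbf D_{\rm nwf}+o(1).$$

We now use the one-shot bound [PW25, Theorem 25.2]. For any integer $m$ and any $t$, there are $m$ functions $g_c$ which, together with the zero function, achieve distortion at most
$$\mathbb E\,d(f_\theta,g_c)+\mathbb E\Big[d(f_\theta,0)\big(\mathbf 1\{i(\theta;c)>t\}+\exp(-me^{-t})\big)\Big].$$
Here $i(\theta;c)=\ln2\sum r_{jk}+\frac12(|\theta|^2-|\xi|^2)$, and the last term has standard deviation $O(n)$. Take $m=\lfloor2^{NR}\rfloor-1$ and $t=(1-\frac12n^{-1/2})NR\ln2$. The second expectation is then $o(1)$. ∎

### F.2 A Budget for Correlations

**Lemma F.1.** *Let $M=M(\theta)$ take at most $2^{NR}$ values, and let $\theta'$ be a replica given $M$. Let $Z=Z(\theta,\theta')$ take $e^{o(N)}$ values. There are numbers $q_z(a,a')\in[0,1)$, indexed by values $z$ and unit vectors $a,a'\in\mathbb R^N$, with the following property. For any orthonormal systems $(a_i),(a_i')$ depending on $Z$, the numbers $q_i=q_Z(a_i,a_i')$ satisfy*
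$$\mathbb E\sum_i\Big(\mathbb E\big[(a_i^\top\theta)(a_i'^\top\theta')\,\big|\,Z\big]-q_i\Big)_+=o(N),\tag{13}$$
$$\mathbb E\Big(\sum_i\frac12\log_2\frac1{1-q_i}-NR\Big)_+=o(N).\tag{14}$$

*Proof.* **Step 1: Decorrelation.** Choose $\eta\to0$ with $\eta\ge N^{-1/2}$ such that $Z$ has at most $e^{\eta^2N}$ values. Let $V_s=\sqrt s\,\theta+\xi$ and $V_s'=\sqrt s\,\theta'+\xi'$, with fresh standard Gaussian noises. Put $U=(M,\theta',\xi',Z)$.

Given $M$, the vector $V_\eta$ is independent of $(\theta',\xi')$. By I-MMSE,
$$\eta^2N\ge I(V_\eta;U|M)=\frac12\int_0^\eta\mathbb E\big|\mathbb E[\theta|U,V_s]-\mathbb E[\theta|M,V_s]\big|^2ds .$$
Choose $s\le\eta$ at which the integrand is at most $2\eta N$. Put $V=V_s$ and $m=\mathbb E[\theta|M,V]$. By Cauchy–Schwarz, $\mathbb E(\theta-m)^\top w=o(N)$ for every $(U,V)$-measurable $w$ with $\mathbb E|w|^2\le N$. Define $m'$ in the same way, with the two networks exchanged.

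It follows that, for every matrix $O$ depending on $Z$ with $\|O\|\le1$,
$$\mathbb E\,\theta^\top O\theta'=\mathbb E\,m^\top O\theta'+o(N)=\mathbb E\,m^\top Om'+o(N),\qquad\mathbb E(\theta-m)^\top Om=o(N).\tag{15}$$
Hanson–Wright and a union bound over the values of $Z$ also give
$$\mathbb E\,|\theta^\top O\theta-\operatorname{tr}O|=O(\eta N).\tag{16}$$

**Step 2: Proof of (13).** Let $D_z(a)=\mathbb E[(a^\top(\theta-m))^2|Z=z]$, and define $D'_z(a')$ similarly. These are positive, because $\theta$ has a density given $(M,V,Z)$. Put
$$q_z(a,a')=1-\sqrt{\min(D_z(a),1)\,\min(D'_z(a'),1)} .$$
Write $\theta_i=a_i^\top\theta$, $m_i=a_i^\top m$ and $D_i=D_Z(a_i)$, and likewise with primes. Apply (15) and (16) to $O=\sum\pm a_ia_i'^\top$ and $O=\sum\pm a_ia_i^\top$, with signs depending on $Z$. This gives
$$\mathbb E\sum_i\big|\mathbb E[\theta_i\theta_i'-m_im_i'|Z]\big|=o(N),\qquad\mathbb E\sum_i\big|\mathbb E[m_i^2|Z]+D_i-1\big|=o(N),$$
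and the second estimate also holds with primes. Now (13) follows from $m_im_i'\le\frac12(m_i^2+m_i'^2)$ and $1-\frac12(D_i+D_i')\le q_i$.

**Step 3: Proof of (14).** Let $I_z$ be the mean, given $Z=z$, of the divergence of $P_{\theta|M,V,Z}$ from $\mathcal N(0,I_N)$. Conditioning on a value of $(M,Z)$ multiplies the density of $\theta$ by at most the inverse probability of that value. By the chain rule,
$$I_z\le NR\ln2+\ln\frac1{\Pr[Z=z]}+I(\theta;V|M,Z=z).$$
The last two terms are nonnegative, with means at most $\eta^2N$ and $\eta N/2$.

Let $S=\{i:D_i<1\}$. Project onto the coordinates in $S$ and apply the Gaussian maximum entropy bound. This gives
$$I_z\ge\sum_{i\in S}\frac12\ln\frac1{D_i}+\frac12\,\mathbb E\Big[\sum_{i\in S}(\theta_i^2-1)\,\Big|\,Z=z\Big].$$
By (16), the last term has mean absolute value $o(N)$. Averaging the resulting bound with its primed version proves (14). ∎

### F.3 Converse

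We need two properties of the entrywise product $\circ$. Write $s(A)$ for the singular values in decreasing order, and $\prec_w$ for weak majorization.

1. We have $s(A\circ A')\prec_w(s_i(A)s_i(A'))_i$ [HJ91, Theorem 5.5.4]. Iterating, and using the triangle inequality for Ky Fan norms, gives $s(K[A])\prec_w(K(s_i(A)))_i$ whenever $\|A\|\le1$.
2. Suppose $A_{jk}=\alpha_j^\top\alpha_k'$ for vectors in a unit ball. Then $\|A\circ E\|_*\le\|E\|_*$ for all $E$. Indeed, $A\circ xy^\top$ is a product of two matrices with Frobenius norms at most $|x|$ and $|y|$. The bound extends to averages of such $A$. By telescoping powers, any two such averages satisfy $\|K[A]-K[A']\|_*\le\kappa\|A-A'\|_*$. This class contains $B_l$ and every contraction.

Take a code with index $M$ and distortion $D$, and let $\theta'$ be a replica given $M$. Set all $B_l=0$ if either network is irregular.

Let $Z$ list the positions of the entries of $B_1,\dots,B_L$ that exceed $n^{-1/4}$ in absolute value, together with their values rounded to multiples of $1/n$. There are $O(n^{3/2})$ such entries, so Lemma F.1 applies.

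Put $\bar B_l=\mathbb E[B_l|Z]$. On listed positions, $B_l$ and $\bar B_l$ differ by at most $1/n$. Elsewhere both are at most $n^{-1/4}$ in absolute value, and there $|K(t)|\le n^{-1/4}|t|$. Therefore
$$G_l\doteq K[\bar B_l].\tag{17}$$

Write $A\approx A'$ if $\mathbb E\|A-A'\|_*=o(n)$. Layer by layer, we build an allocation $r$ and matrices $G_l^\circ$, all depending only on $Z$, such that
$$G_l^\circ\approx G_l,\qquad s(G_l^\circ)\prec_w(\lambda_j)_{j\in\mathcal J_l}.$$
Here the $\lambda_j$ are generated by $r$ as in Section 2. Start from $G_0^\circ=\Sigma$.

Given $G_{l-1}^\circ$, let $B^\circ=\mathbb E[W_lG^\circ_{l-1}W_l'^\top|Z]$. By (12) and Jensen's inequality, $B^\circ\approx\bar B_l$. Take singular value decompositions $G^\circ_{l-1}=\sum_ks_kx_kx_k'^\top$ and $B^\circ=\sum_jt_jp_jp_j'^\top$. Then $s_k\le C_0$, and
$$t_j=\frac1{n_{l-1}}\sum_ks_k\,\mathbb E\big[(p_j^\top\theta_lx_k)(p_j'^\top\theta_l'x_k')\,\big|\,Z\big].$$

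The matrices $p_jx_k^\top$ and $p_j'x_k'^\top$ form two orthonormal bases for the weights of layer $l$. Let $q_{jk}$ be the corresponding numbers from Lemma F.1. For each $j$, rearrange them into $q^*_{jk}$, ordered like the $\lambda_k$, and define $r_{jk}$ by $q^*_{jk}=1-2^{-2r_{jk}}$. Weak majorization and summation by parts give
$$\sum_ks_kq_{jk}\le\sum_k\lambda_kq^*_{jk}=n_{l-1}b_j .$$
By (13), $\mathbb E\sum_j(t_j-b_j)_+=o(n)$. So the contraction
$$\hat B_l=\sum_j\min(t_j,b_j)\,p_jp_j'^\top$$
satisfies $\hat B_l\approx\bar B_l$. Put $G_l^\circ=K[\hat B_l]$. Property 1 gives the required majorization. Property 2 and (17) give $G_l^\circ\approx G_l$. This completes the induction.

At the last layer, (3) and (12) yield
$$D\ge1-\frac{\mathbb E\operatorname{tr}\hat B_L}{n_L}-o(1)\ge\mathbb E\Big[1-\frac1{n_L}\sum_{j\in\mathcal J_L}b_j\Big]-o(1).$$
Apply (14) to the bases of all layers together. It gives $\mathbb E(\sum r_{jk}-NR)_+=o(N)$. For each value of $Z$, scale $r$ down to total rate $NR$ if it exceeds that budget. This changes the last expectation by $o(1)$, and every resulting allocation is feasible in (2). Hence $D\ge\mathbf D_{\rm nwf}(R,\Sigma)-o(1)$. ∎
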